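# A short proof of the comparison theorem for Rep(S∞) and Deligne's categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barter, Entova-Aizenbud and Heidersdorf proved that the natural functor from algebraic representations of $S_\infty$ to the abelian Deligne category $\underline{\mathrm{Rep}}^{ab}(S_t)$ is exact and faithful. They also computed it on simple and injective objects. We give a short proof of their full theorem, uniform in $t\in\mathbb C$, that computes no cohomology and uses no Schur–Weyl duality. An explicit formula and a short induction show that every short exact sequence of algebraic representations splits after tensoring with a nonzero injective object. Exactness is then formal.

## 1. Introduction

Let $\mathcal A=\mathrm{Rep}(S_\infty)$, with simple objects $L_\lambda$ and injective hulls $Q_\lambda$. Let $\mathcal D=\underline{\mathrm{Rep}}^{ab}(S_t)$, with standard objects $\mathbf M_\lambda$ and indecomposable tilting objects $\mathbf X_\lambda$. The universal property of $\mathcal A$ gives a left exact symmetric monoidal functor $\Gamma_t:\mathcal A\to\mathcal D$. These notions are recalled in §2.

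**Theorem 1** ([BEH, Theorem 1], in the precise form of [BEH, §9]). *For every $t\in\mathbb C$:*

**(a)** *$\Gamma_t$ is exact and faithful.*

**(b)** *$\Gamma_t(L_\lambda)\cong\mathbf M_\lambda$ for every partition $\lambda$.*

**(c)** *$\Gamma_t$ takes injective objects to tilting objects, and*
$$\Gamma_t(Q_\lambda)\cong\bigoplus_{\mu\in B^t_\lambda}\mathbf X_\mu .$$
*Here $B^t_\lambda$ is the set of $\mu\subset\lambda$ such that $\lambda/\mu$ is a horizontal strip and either $\mathbf X_\mu$ lies in a semisimple block, or the next partition $\mu^+$ in its block is not contained in $\lambda$.*

### The known proof

The only earlier proof I know is that of [BEH]. It constructs "Delta complexes" in both categories and shows that $\Gamma_t$ matches them. It then computes their cohomology using two Schur–Weyl dualities, one of which is the duality between $\mathcal D$ and parabolic category $\mathcal O$ from [E1, E2]. Part (b) requires a further Euler characteristic computation. Parts (b) and (c) both use a decomposition, imported from [E1], of the interpolated permutation modules $\Delta_n^t$.

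### What is new

The contribution of this paper is the proof, which needs none of those ingredients.

- Part (a) follows from an elementary splitting property of $\mathcal A$ (§3). The blocks and highest weight structure of $\mathcal D$ play no role.
- Part (b) needs only left exactness, because $L_\lambda$ and $\mathbf M_\lambda$ are kernels of the same diagrams (§4).
- Part (c) is deduced from (a) and (b) in the Grothendieck group (§5).

The argument for (a) also gives a general criterion. By a *tensor category* we mean a $\mathbb C$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\mathbf 1)=\mathbb C$. Monoidal functors are strong monoidal.

**Theorem 2.** *Let $F$ be an additive monoidal functor from $\mathcal A$ to a tensor category. The following are equivalent:* (i) *$F$ is exact;* (ii) *$F$ is faithful;* (iii) *$F(P)\neq0$ for every nonzero injective object $P$.*

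### Credit for ideas

Splitting morphisms by tensoring with a permutation object is an idea of Deligne and Comes–Ostrik [CO2], who use it inside Deligne's category. We use it inside $\mathcal A$. Proposition 4(1) is a characteristic zero form of Nagpal's shift theorem [N, Theorem A]. Rovinsky [R, Theorem 4.17] proves an analogue of Proposition 4(2) for semilinear representations. We prove Proposition 4 directly and use neither result.

The kernels in §4 are Weyl's traceless tensors, as used in [SS1] and, for general linear groups, in [EHS]. The factorization of diagrams used there is a simple instance of the triangular decomposition of the partition category; see [BV, FG].

## 2. Background

We quote only the standard descriptions of the two categories and the definition of the functor. All of this material predates [BEH] and is also assumed there.

For partitions $\mu,\lambda$, write $\mu\prec\lambda$ if $\lambda/\mu$ is a horizontal strip, that is,
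$$\lambda_j\ge\mu_j\ge\lambda_{j+1}\qquad\text{for all } j\ge1 .$$
For $\lambda\vdash n$, let $e_\lambda\in\mathbb C S_n$ be a primitive idempotent of type $\lambda$.

### The category $\mathcal A$

Let $\Omega_n$ be the set of $n$-tuples of distinct positive integers. Let $\Delta_n=\mathbb C\Omega_n$ be the corresponding permutation representation of $S_\infty=\bigcup_N S_N$, and put $\mathfrak h_\infty=\Delta_1$.

The objects of $\mathcal A$ are the subquotients of finite direct sums of tensor powers of $\mathfrak h_\infty$. Every vector in such an object is fixed by the stabilizer of $(1,\dots,m)\in\Omega_m$ for all large $m$. Sorting tuples by their pattern of equal entries gives an $S_n$-stable decomposition
$$\mathfrak h_\infty^{\otimes n}=\Delta_n\oplus(\text{a finite sum of copies of }\Delta_k\text{ with }k<n).\tag{1}$$

We use two facts from [SS1, §6] and [SS2, §2.2].

**(A1)** Every object has finite length. The injective objects are the direct summands of finite sums of the $\mathfrak h_\infty^{\otimes n}$, or equivalently of the $\Delta_n$. In particular, tensor products of injectives are injective.

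**(A2)** The simple objects $L_\lambda$ are indexed by all partitions. The injective hull of $L_\lambda$ is $Q_\lambda=e_\lambda\Delta_{|\lambda|}$. Its composition factors are the $L_\mu$ with $\mu\prec\lambda$, each occurring once (Pieri's rule).

### The category $\mathcal D$

Deligne's category $\underline{\mathrm{Rep}}(S_t)$ consists of the direct summands of finite sums of tensor powers of an object $\mathfrak h_t$. The space $\mathrm{Hom}(\mathfrak h_t^{\otimes n},\mathfrak h_t^{\otimes k})$ has a basis of *diagrams* $n\to k$. These are the set partitions of $n$ source vertices and $k$ target vertices.

This category is a full monoidal subcategory of a tensor category $\mathcal D$ whose objects have finite length [D, CO2]. It is the subcategory of tilting objects of $\mathcal D$. For $t\notin\mathbb Z_{\ge0}$ it equals $\mathcal D$ and is semisimple.

**(D1)** [CO1, §3] The indecomposable objects $\mathbf X_\lambda$ of $\underline{\mathrm{Rep}}(S_t)$ are indexed by all partitions, in such a way that
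$$e_\lambda\mathfrak h_t^{\otimes|\lambda|}\cong\mathbf X_\lambda\oplus(\text{a sum of objects }\mathbf X_\mu\text{ with }|\mu|<|\lambda|).$$

For $t\in\mathbb Z_{\geq0}$, the non-semisimple blocks correspond to the partitions $\alpha\vdash t$ [CO1, §5]. The labels in the block of $\alpha$ form the chain
$$\alpha^{(i)}=(\alpha_1+1,\dots,\alpha_i+1,\alpha_{i+2},\alpha_{i+3},\dots),\qquad i\ge0 .$$
For $\mu=\alpha^{(i)}$, put $\mu^+=\alpha^{(i+1)}$ and, if $i\geq1$, put $\mu^-=\alpha^{(i-1)}$. Note that $|\mu^-|<|\mu|$. In all other cases $\mu^\pm$ is undefined, and an object with an undefined label means $0$.

**(D2)** [CO2; E1, §4.4] The standard object $\mathbf M_\mu$ has simple top $\mathbf L_\mu$ and radical $\mathbf L_{\mu^-}$, where the $\mathbf L_\mu$ are the distinct simple objects of $\mathcal D$. There is an exact sequence
$$0\to\mathbf M_\mu\to\mathbf X_\mu\to\mathbf M_{\mu^-}\to0 .$$

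### The functor

Call a diagram $n\to k$ *anchored* if each of its parts contains a source vertex. An anchored diagram also defines a map $\mathfrak h_\infty^{\otimes n}\to\mathfrak h_\infty^{\otimes k}$. This map sends a tuple $x$ to the tuple $y$ such that $(x,y)$ is constant on each part, or to $0$ if there is no such $y$. These maps form a basis of $\mathrm{Hom}(\mathfrak h_\infty^{\otimes n},\mathfrak h_\infty^{\otimes k})$ [SS1, §6.3].

The functor $\Gamma=\Gamma_t$ is the $\mathbb C$-linear left exact symmetric monoidal functor that sends $\mathfrak h_\infty$ to $\mathfrak h_t$ and each anchored diagram to the same diagram [SS1, Theorem 6.4.3].

## 3. Exactness and faithfulness

We first show that injective objects of $\mathcal A$ behave like projective objects after tensoring with $\Delta_m$.

**Lemma 3.** *Let $p:M\to N$ be a surjection in $\mathcal A$, and let $g:I\to N$ be a morphism with $I$ an injective object. For all large $m$, the map $1\otimes g:\Delta_m\otimes I\to\Delta_m\otimes N$ lifts through $1\otimes p$.*

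*Proof.* This property of $I$ passes to finite direct sums and direct summands. So by (A1) we may assume $I=\Delta_n$.

Choose $v\in M$ with $p(v)=g(1,\dots,n)$. Let $m\ge n$ be so large that the stabilizer of $(1,\dots,m)$ fixes $v$. Then there is a morphism $f:\Delta_m\to M$ with $f(1,\dots,m)=v$. By equivariance,
$$pf(z_1,\dots,z_m)=g(z_1,\dots,z_n)\qquad\text{for all }z\in\Omega_m .$$

For $x\in\Omega_n$ and $y\in\Omega_m$, at least $m-n$ entries of $y$ do not occur in $x$. Let $x*y\in\Omega_m$ consist of $x$ followed by the leftmost $m-n$ such entries, in their order in $y$. The operation $*$ commutes with $S_\infty$, so
$$y\otimes x\longmapsto y\otimes f(x*y)$$
is a morphism $\Delta_m\otimes\Delta_n\to\Delta_m\otimes M$. It is the required lift, because $pf(x*y)=g(x)$. ∎

**Proposition 4.**

1. *For every $M\in\mathcal A$ there is a nonzero injective $P$ such that $P\otimes M$ is injective.*
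2. *Every short exact sequence in $\mathcal A$ splits after tensoring with some nonzero injective.*

*Proof.* Call $M$ *good* if it satisfies the first statement. Consider an exact sequence
$$E:\quad 0\to M'\to M\to M''\to0$$
in which $M''$ is good. Choose a nonzero injective $P$ with $P\otimes M''$ injective. Apply Lemma 3 to the surjection $P\otimes M\to P\otimes M''$, with $g$ the identity. It shows that $R\otimes E$ splits, where $R=\Delta_m\otimes P$ is a nonzero injective. Thus
$$R\otimes M\cong(R\otimes M')\oplus(R\otimes M''),$$
and the last summand is injective.

It follows that $M$ is good if and only if $M'$ is good. Indeed, if tensoring with a nonzero injective $P'$ makes one of them injective, then tensoring with $P'\otimes R$ makes both injective. In particular, extensions of good objects are good.

We now show that $L_\lambda$ is good, by induction on $|\lambda|$. By (A2), the composition factors of $Q_\lambda/L_\lambda$ have labels of size less than $|\lambda|$, so this quotient is good. The object $Q_\lambda$ is injective, hence good. Therefore $L_\lambda$ is good.

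Since all objects have finite length, all objects are good. The splitting above therefore applies to every short exact sequence $E$. ∎

*Proof of Theorem 2.* In a tensor category, tensoring with an object $Y\ne0$ is exact, by rigidity. It kills no nonzero object, because the evaluation $Y^*\otimes Y\to\mathbf 1$ is nonzero and hence an epimorphism onto the simple object $\mathbf 1$. Therefore $Y\otimes-$ reflects exactness.

Assume (iii). Given a short exact sequence $E$, choose a nonzero injective $R$ such that $R\otimes E$ splits. Additive functors preserve split exact sequences, so
$$F(R)\otimes F(E)\cong F(R\otimes E)$$
is exact. Since $F(R)\neq0$, the sequence $F(E)$ is exact. This proves (i).

Next let $M\neq0$, and choose $P$ as in Proposition 4(1). Then $P\otimes M$ is a nonzero injective, so $F(P)\otimes F(M)\neq0$, and hence $F(M)\neq0$. An exact functor that kills no nonzero object is faithful. This proves (ii).

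The converses are not needed for Theorem 1, but are immediate. Clearly (ii) implies (iii). Assume (i). A nonzero injective $P$ has a nonzero map to some $\Delta_n$. The standard bilinear form on $\Delta_n$ then gives a surjection $\Delta_n\otimes P\to\mathbb C$. Hence $F(\Delta_n)\otimes F(P)$ surjects onto $\mathbf 1$, and $F(P)\neq0$. ∎

*Proof of Theorem 1(a).* The functor $\Gamma$ sends the basis of anchored diagrams to linearly independent morphisms. So it is faithful on tensor powers of $\mathfrak h_\infty$, and hence, by (A1), on injective objects. Thus $\Gamma$ satisfies condition (iii) of Theorem 2. ∎

## 4. Simple objects

*Proof of Theorem 1(b).* Fix $\lambda\vdash n$. We work in $\mathcal A$ and $\mathcal D$ simultaneously, writing $\mathfrak h$ for $\mathfrak h_\infty$ or $\mathfrak h_t$.

Call an object *small* if it is a direct summand of a finite sum of objects $\mathfrak h^{\otimes k}$ with $k<n$. By (1), (A2) and (D1), the small objects are the finite sums of the $Q_\mu$, respectively the $\mathbf X_\mu$, with $|\mu|<n$. By (A2) and (D2), their composition factors have labels of size less than $n$.

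Let $K(Y)\subset Y$ be the intersection of the kernels of all morphisms from $Y$ to small objects. Then $K$ is a subfunctor of the identity, so it commutes with finite direct sums and with images of idempotents. It vanishes on small objects.

**Step 1: $K(Q_\lambda)=L_\lambda$ and $K(\mathbf X_\lambda)=\mathbf M_\lambda$.**

Each of $L_\lambda$ and $\mathbf M_\lambda$ has a simple top whose label has size $n$. So neither has a nonzero map to a small object. This gives $L_\lambda\subset K(Q_\lambda)$ and $\mathbf M_\lambda\subset K(\mathbf X_\lambda)$.

For the reverse inclusions, it suffices to embed the two quotients in small objects. The injective hull of $Q_\lambda/L_\lambda$ is small by (A2). By (D2), the quotient $\mathbf X_\lambda/\mathbf M_\lambda\cong\mathbf M_{\lambda^-}$ embeds in the small object $\mathbf X_{\lambda^-}$.

**Step 2: $\Gamma K(Q_\lambda)\cong K(\mathbf X_\lambda)$.**

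In both categories, $K(\mathfrak h^{\otimes n})$ is the common kernel of the finitely many anchored diagrams $n\to k$ with $k<n$. In $\mathcal A$ this holds because anchored diagrams span the Hom spaces. In $\mathcal D$ it holds because every diagram $n\to k$ factors through an anchored diagram $n\to k'$ with $k'\le k$: first delete the parts containing no source vertex, then insert them again.

The functor $\Gamma$ preserves anchored diagrams and kernels. It therefore gives an $S_n$-equivariant isomorphism
$$\Gamma K(\mathfrak h_\infty^{\otimes n})\cong K(\mathfrak h_t^{\otimes n}).$$
Applying $e_\lambda$ yields $\Gamma K(e_\lambda\mathfrak h_\infty^{\otimes n})\cong K(e_\lambda\mathfrak h_t^{\otimes n})$. By (1) and (D1), the objects $e_\lambda\mathfrak h_\infty^{\otimes n}$ and $e_\lambda\mathfrak h_t^{\otimes n}$ are $Q_\lambda$ and $\mathbf X_\lambda$ up to small summands, and $K$ kills those summands. This proves Step 2.

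Together, the two steps give $\Gamma(L_\lambda)\cong\mathbf M_\lambda$. ∎

## 5. Injective objects

*Proof of Theorem 1(c).* By (A1), $\Gamma$ takes injective objects to direct summands of finite sums of the $\mathfrak h_t^{\otimes n}$, that is, to tilting objects.

By (D2), the classes $[\mathbf X_\mu]=[\mathbf M_\mu]+[\mathbf M_{\mu^-}]$ in the Grothendieck group of $\mathcal D$ are unitriangular with respect to the basis $[\mathbf L_\mu]$. They are therefore linearly independent, and a tilting object is determined by its class. Parts (a) and (b), together with (A2), give
$$[\Gamma(Q_\lambda)]=\sum_{\mu\prec\lambda}[\mathbf M_\mu].$$
So it remains to prove
$$\sum_{\mu\prec\lambda}[\mathbf M_\mu]=\sum_{\mu\in B^t_\lambda}\bigl([\mathbf M_\mu]+[\mathbf M_{\mu^-}]\bigr).\tag{2}$$

Suppose $\mu=\alpha^{(i)}\prec\lambda$. The partition $\mu^+$ is obtained from $\mu$ by lengthening row $i+1$ to $\alpha_{i+1}+1$. Hence
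$$\mu\notin B_\lambda^t\iff\mu^+\subset\lambda\iff\lambda_{i+1}>\alpha_{i+1}\iff\mu^+\prec\lambda .\tag{3}$$
If $i\geq1$, then $\mu^-$ is obtained from $\mu$ by shortening row $i$ to $\alpha_{i+1}$. Hence
$$\mu^-\prec\lambda\iff\alpha_{i+1}\ge\lambda_{i+1}\iff\mu\in B^t_\lambda .\tag{4}$$

Consider the pairs $(\alpha^{(i-1)},\alpha^{(i)})$ of consecutive labels that are both $\prec\lambda$. By (3), their first members are exactly the $\nu\prec\lambda$ that lie outside $B^t_\lambda$. By (4), their second members are exactly the $\mu\in B^t_\lambda$ for which $\mu^-$ is defined. Therefore
$$\sum_{\nu\prec\lambda,\ \nu\notin B^t_\lambda}[\mathbf M_\nu]=\sum_{\mu\in B^t_\lambda}[\mathbf M_{\mu^-}],$$
which is equivalent to (2). This completes the proof of Theorem 1. ∎
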